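\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}{Question}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sz}{Sz}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\title{Super-Symmetric Maps of Odd Valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A regular map is super-symmetric if it is isomorphic to its dual, to its Petrie dual, and to all of its rotational powers.
We show that such maps exist for every odd valency divisible by $4^r-1$ with $r\geq 2$, or by $(2^r-1)(4^r+1)$ with $r\geq 3$ odd.
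These valencies make up more than eight percent of the odd integers.
We also show that a single odd valency, for instance $1215$, can carry infinitely many super-symmetric maps.
\end{abstract}
\maketitle

\subsection*{Keywords}
Regular maps, Wilson operators, Kaleidoscopic maps, Trinity symmetry

\section{Introduction}

A \emph{map} is a cellular embedding of a finite graph in a closed surface. It is \emph{regular} if its automorphism group is transitive on flags.
Wilson \cite{Wilson} studied three ways to turn a regular map of valency $k$ into another regular map.
One can take the dual, take the Petrie dual, or replace the cyclic order of the edges at every vertex by its $e$th power, for some $e$ coprime to $k$.
A map has \emph{trinity symmetry} if the first two operations preserve its isomorphism type, and it is \emph{kaleidoscopic} if all operations of the third kind do.
We call a regular map \emph{super-symmetric} if it has both properties.

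Archdeacon, Conder and \v{S}ir\'a\v{n} \cite{ACS} proved Wilson's conjecture that super-symmetric maps exist for every even valency.
Their work left open part (a) of the following question. Parts (b) and (c) are natural refinements of it.

\begin{ques}[The Odd Valency Problem]
\label{q:odd}
Call an odd integer $k\geq 3$ \emph{realizable} if it is the valency of a super-symmetric map.
\begin{enumerate}[label=\emph{(\alph*)}]
\item Which odd integers are realizable?
\item Do the realizable integers have positive lower density?
\item Can infinitely many super-symmetric maps have the same odd valency?
\end{enumerate}
\end{ques}

An example of valency $15$, with automorphism group $A_5\times A_5\times A_5$, appears in \cite{ACS}; see also \cite[\S 9]{Jones}.
As we recall, Jones extended this example to the valencies $4^r-1$ by using the groups $\SL(2,2^r)$, and we claim no novelty for those valencies.
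We know of no earlier examples for any other odd valency.
If one asks only for trinity symmetry, then every odd $k\geq 5$ occurs, by a theorem of Fraser, Jeans and \v{S}ir\'a\v{n} \cite{FJS}.

We answer Questions \ref{q:odd} (b) and (c) affirmatively. Our answer to Question \ref{q:odd} (a) is only partial.
To state the results, let $\mathcal B$ be the family consisting of the groups $\SL(2,2^r)$ with $r\geq 2$ and the Suzuki groups $\Sz(2^r)$ with $r\geq 3$ odd.
For $S\in\mathcal B$, write $m(S)$ for the odd part of $|S|$. Thus
$$m\big(\SL(2,2^r)\big)=4^r-1 \quad\text{and}\quad m\big(\Sz(2^r)\big)=(2^r-1)(4^r+1).$$

\begin{thm}
\label{thm:existence}
For each $S\in\mathcal B$, every odd multiple of $m(S)$ is realizable.
\end{thm}

The multiples of $15$, $63$ and $455$ already have density
$$\frac1{15}+\frac1{63}+\frac1{455}-\frac1{315}-\frac1{1365}-\frac1{4095}+\frac1{4095}=\frac{331}{4095}>0.08$$
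among the odd integers. The value $455=m(\Sz(8))$ shows that a realizable valency need not be divisible by $3$.

\begin{thm}
\label{thm:infinite}
Let $S\in\mathcal B$, let $p$ be an odd prime, and let $Q>|S|/4$ be a power of $p$.
If $k$ is an odd multiple of $m(S)\,p\,Q$, then there are infinitely many pairwise non-isomorphic super-symmetric maps of valency $k$.
\end{thm}

The table below collects some cases. Its last two rows come from Theorem \ref{thm:infinite} with $S=\SL(2,4)$.

\vspace{1em}
\begin{center}
\begin{tabular}{l l}
\toprule
Odd valency $k$ & Super-symmetric maps of valency $k$ \\
\midrule
$3$ or $5$ & None. \\
A multiple of $15$, $63$, $455$ or $1023$ & At least one. \\
A multiple of $1215$ & Infinitely many. \\
A multiple of $15p^2$ with $p\geq 17$ prime & Infinitely many. \\
\bottomrule
\end{tabular}
\end{center}
\vspace{1em}

What is missing from a full answer to Question \ref{q:odd} (a) is a decision for the odd $k\geq 7$ not covered by Theorem \ref{thm:existence}.
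In particular, we leave the following open.

\begin{ques}
Is any odd prime realizable?
\end{ques}

\subsection*{Outline of article}

In \S\ref{sect:operators}, we describe Wilson's operations as endomorphisms of a virtually free group $\Delta$.
The problem then becomes one of finding finite quotients of $\Delta$ in which every element of a certain infinite set $\Sigma_k$ has order dividing $k$.
We also rule out $k=3$ and $k=5$.

In \S\ref{sect:finite}, we find such quotients inside the groups of $\mathcal B$, and we raise the valency by passing to homology covers. This proves Theorem \ref{thm:existence}.

In \S\ref{sect:infinite}, we construct a representation of $\Delta$ with finite image in which no element of $\Sigma_k$ fixes a non-zero vector.
Adding translations makes the image infinite and leaves the relations $\sigma^k=1$ intact for all $\sigma\in\Sigma_k$. This proves Theorem \ref{thm:infinite}.

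\section{The Wilson operators}
\label{sect:operators}

\subsection{Regular maps as subgroups}

We use the standard algebraic description of regular maps; see \cite{ACS,Jones}. Let
$$\Delta=\langle a,b,c \mid a^2=b^2=c^2=(ac)^2=1\rangle=V*\langle b\rangle,$$
where $V=\langle a,c\rangle$ is a Klein four-group.
Isomorphism classes of regular maps on closed surfaces, without semi-edges, correspond to torsion-free normal subgroups $N$ of finite index in $\Delta$.
We identify a map with its subgroup.
A normal subgroup is torsion-free exactly when it contains none of $a$, $b$, $c$ and $ac$.
The automorphism group of the map $N$ is $\Delta/N$, and its valency is the order of $bc$ in $\Delta/N$.

Define endomorphisms $\delta$, $\pi$ and $\eta_e$ of $\Delta$, for $e\in\Z$, by
$$\delta:(a,b,c)\mapsto(c,b,a),\qquad
\pi:(a,b,c)\mapsto(ac,b,c),\qquad
\eta_e:(a,b,c)\mapsto\big(a,(bc)^ec,c\big).$$
The last is well defined because $(bc)^ec$ is an involution of the infinite dihedral group $\langle b,c\rangle$. Note that $\eta_e(bc)=(bc)^e$.
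The maps $\delta$ and $\pi$ are automorphisms. For $\eta_e$ we have the following substitute.

\begin{lemma}
\label{lem:same image}
Let $\theta:\Delta\to G$ be a homomorphism such that $\theta(bc)$ has finite order coprime to $e$. Then $\theta\circ\eta_e$ and $\theta$ have the same image.
\end{lemma}

\begin{proof}
The image of $\theta\circ\eta_e$ contains $\theta(a)$, $\theta(c)$ and $\theta(bc)^e$. It therefore contains $\theta(bc)$, and so also $\theta(b)$.
\end{proof}

Let $N$ be a regular map of valency $k$. Its dual is $\delta^{-1}(N)$, its Petrie dual is $\pi^{-1}(N)$, and its rotational powers are the maps $\eta_e^{-1}(N)$ with $e$ coprime to $k$.
Let $W_k$ be the monoid of endomorphisms of $\Delta$ generated by $\delta$, $\pi$ and these $\eta_e$, and set
$$\Sigma_k=\{\phi(bc):~\phi\in W_k\}.$$
If $d$ divides $k$, then $W_k\subset W_d$ and $\Sigma_k\subset\Sigma_d$.

\begin{prop}
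\label{prop:criterion}
A regular map $N$ of valency $k$ is super-symmetric if and only if $\phi(N)\subset N$ for all $\phi\in W_k$.
In this case $\sigma^k\in N$ for all $\sigma\in\Sigma_k$.
\end{prop}

\begin{proof}
Let $\phi$ be one of the generators of $W_k$. By Lemma \ref{lem:same image}, the subgroups $N$ and $\phi^{-1}(N)$ have the same finite index.
So they are equal if and only if $N\subset\phi^{-1}(N)$. This proves the first statement.
For the second, apply the elements of $W_k$ to $(bc)^k\in N$.
\end{proof}

\subsection{Symmetrizing a finite quotient}

The next proposition is a converse to the last statement.
It uses the join of all the maps in a Wilson orbit, the device behind the example of valency $15$ in \cite{ACS,Jones}.

\begin{prop}
\label{prop:symmetrize}
Let $\theta$ be a homomorphism from $\Delta$ to a finite group $G$. Suppose that $\ker\theta$ is torsion-free and that $\theta(\sigma)^k=1$ for all $\sigma\in\Sigma_k$. Then
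$$N=\bigcap_{\phi\in W_k}\ker(\theta\circ\phi)$$
is a super-symmetric map contained in $\ker\theta$. Its valency divides $k$ and is a multiple of the order of $\theta(bc)$.
\end{prop}

\begin{proof}
There are only finitely many homomorphisms $\Delta\to G$, so the normal subgroup $N$ has finite index.
It lies in $\ker\theta$ because $W_k$ contains the identity, and hence it is torsion-free.
Its valency $d$ is the least common multiple of the orders of the elements $\theta(\sigma)$ with $\sigma\in\Sigma_k$. This gives the last sentence.

Since $W_k$ is closed under composition, $\phi(N)\subset N$ for all $\phi\in W_k$.
It remains to treat $\eta_e$ when $e$ is coprime to $d$ but not to $k$.
Choose $f$ coprime to $k$ with $f\equiv e \pmod d$.
Then $\eta_e$ and $\eta_f$ agree after composition with $\Delta\to\Delta/N$, so $\eta_e(N)\subset N$.
Now apply Proposition \ref{prop:criterion}.
\end{proof}

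\subsection{Obstructions}

The following observation shows that a construction for odd valency has to involve non-abelian simple groups.

\begin{prop}
\label{prop:perfect}
The automorphism group of a super-symmetric map of odd valency is a non-trivial perfect group.
The valencies $3$ and $5$ are not realizable.
\end{prop}

\begin{proof}
Let $N$ be super-symmetric of odd valency $k$, and let $G=\Delta/N$. This group is non-trivial because $N$ is torsion-free.
The elements $bc$, $ba=\delta(bc)$ and $bac=\pi(ba)$ lie in $\Sigma_k$, so their $k$th powers are trivial in $G$.
The abelianization of $G$ is an elementary abelian $2$-group, so in it we have $b=c=a=ac$. Hence it is trivial.

If $k=3$, then $G$ is a quotient of the tetrahedral Coxeter group $S_4$, which is solvable. This is a contradiction.

Suppose $k=5$. Adding the relations $(ba)^5=(bc)^5=(bac)^5=1$ to $\Delta$ gives Coxeter's group $G^{5,5,5}$, which is isomorphic to the simple group $\PSL(2,11)$; see \cite{Coxeter}.
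Thus $G\cong\PSL(2,11)$, and $\eta_2$ induces an automorphism of $G$ that sends an element of order $5$ to its square.
Every automorphism of $\PSL(2,11)$ is conjugation by an element of $\PGL(2,11)$, so it preserves the ratio of the two eigenvalues of a matrix up to inversion.
But a primitive fifth root of unity $\zeta$ has $\zeta^2\neq\zeta^{\pm1}$, and this is again a contradiction.
\end{proof}

\section{Realizable valencies}
\label{sect:finite}

\subsection{Homomorphisms to the groups in \texorpdfstring{$\mathcal B$}{B}}

Fix $S\in\mathcal B$. We need the following facts, which are elementary for $\SL(2,2^r)$ and are due to Suzuki \cite{Suzuki} for $\Sz(2^r)$:
\begin{enumerate}
\item The group $S$ is simple and non-abelian.
\item The centralizer of each involution of $S$ is a Sylow $2$-subgroup.
\item The center of a Sylow $2$-subgroup is elementary abelian of order $2^r\geq 4$, and it contains all the involutions of that subgroup.
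\end{enumerate}

\begin{lemma}
\label{lem:involutions}
Commuting is an equivalence relation on the involutions of $S$, and it has more than one class.
If two involutions $x$ and $y$ do not commute, then the order of $xy$ is greater than one and divides $m(S)$.
\end{lemma}

\begin{proof}
By (2) and (3), the involutions commuting with a given involution all commute with each other. So the relation is transitive.
If there were only one class, then the involutions would generate a non-trivial abelian normal subgroup, contrary to (1).

If $xy$ has even order, then the involution in $\langle xy\rangle$ commutes with both $x$ and $y$, so $x$ and $y$ commute.
Thus non-commuting involutions have a non-trivial product of odd order, and this order divides $m(S)$ by Lagrange's Theorem.
\end{proof}

We say that a homomorphism $\theta:\Delta\to S$ is \emph{admissible} if it is injective on $V$ and $\theta(b)$ is an involution that commutes with no involution of $\theta(V)$.
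By Lemma \ref{lem:involutions}, it is enough to check the last condition on a single involution of $\theta(V)$.
Admissible homomorphisms exist, by (3) and Lemma \ref{lem:involutions}, since $\Delta=V*\langle b\rangle$. Their kernels are torsion-free.
We do not require them to be surjective.

\begin{prop}
\label{prop:admissible}
Let $k$ be a multiple of $m(S)$ and let $\theta:\Delta\to S$ be admissible.
Then $\theta\circ\phi$ is admissible for every $\phi\in W_k$.
Consequently, the order of $\theta(\sigma)$ divides $m(S)$ for every $\sigma\in\Sigma_k$.
\end{prop}

\begin{proof}
By induction on word length, it suffices to prove the first statement when $\phi$ is a generator of $W_k$.
The automorphisms $\delta$ and $\pi$ fix $b$ and permute the involutions of $V$, so they preserve admissibility.

Let $e$ be coprime to $k$ and put $\theta'=\theta\circ\eta_e$. Then $\theta'$ agrees with $\theta$ on $V$.
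By Lemma \ref{lem:involutions}, the element $\theta(bc)$ has odd order $d>1$ dividing $k$. So $\theta'(bc)=\theta(bc)^e$ also has order $d$.
If $\theta'(b)$ were trivial or commuted with $\theta'(c)$, then $\theta'(bc)$ would have order at most two. Hence $\theta'$ is admissible.

Finally, if $\sigma=\phi(bc)$, then $\theta(\sigma)$ is the product of the non-commuting involutions $\theta\circ\phi(b)$ and $\theta\circ\phi(c)$.
\end{proof}

\subsection{Multiplying the valency}

For a group $K$ and a positive integer $t$, let $\Phi_t(K)$ be the subgroup generated by all commutators and all $t$th powers in $K$.
Any homomorphism $K\to K'$ sends $\Phi_t(K)$ into $\Phi_t(K')$.

\begin{lemma}
\label{lem:cover}
Let $K$ be a regular map of odd valency $d$. Then $K$ is a free group of rank $1+[\Delta:K]/4$, and $\Phi_t(K)$ is a regular map of valency $dt$.
\end{lemma}

\begin{proof}
The Bass--Serre tree of $V*\langle b\rangle$ has one edge for each $g\in\Delta$, joining the vertices $gV$ and $g\langle b\rangle$.
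The torsion-free group $K$ acts freely on this tree, so it is the fundamental group of the quotient graph $X$.
The edges of $X$ are the elements of $G=\Delta/K$, and $X$ has $|G|/4+|G|/2$ vertices. This gives the rank.
It follows that $\Phi_t(K)$ is a torsion-free normal subgroup of finite index in $\Delta$.

The element $(bc)^d\in K$ is represented by the loop in $X$ that starts at the vertex $V$ and runs through the edges
$$1,\quad b,\quad bc,\quad (bc)b,\quad\ldots,\quad (bc)^{d-1},\quad (bc)^{d-1}b.$$
These $2d$ elements of $G$ are distinct, because $bc$ has odd order $d$ in $G$ and the involution $b$ is therefore not a power of $bc$.
So the loop crosses the edge $1$ exactly once.
Counting signed crossings of this edge gives a homomorphism $K\to\Z$ that sends $(bc)^d$ to $\pm1$.
Hence $(bc)^d$ has order exactly $t$ in $K/\Phi_t(K)$, and $bc$ has order $dt$ in $\Delta/\Phi_t(K)$.
\end{proof}

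The next statement is the analogue for odd valency of the covering construction for orientable maps in \cite{ACS}.

\begin{prop}
\label{prop:multiples}
If $N$ is a super-symmetric map of odd valency $d$, then $\Phi_t(N)$ is a super-symmetric map of valency $dt$.
\end{prop}

\begin{proof}
The valency is given by Lemma \ref{lem:cover}.
Each $\phi\in W_{dt}\subset W_d$ sends $N$ into itself, and so it sends $\Phi_t(N)$ into itself. Apply Proposition \ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Let $k$ be an odd multiple of $m(S)$, and choose an admissible homomorphism $\theta:\Delta\to S$.
By Propositions \ref{prop:admissible} and \ref{prop:symmetrize}, there is a super-symmetric map whose valency $d$ divides $k$.
Now apply Proposition \ref{prop:multiples} with $t=k/d$.
\end{proof}

\section{Infinitely many maps of one valency}
\label{sect:infinite}

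The covers in Proposition \ref{prop:multiples} increase the valency.
To hold it fixed, we have to keep all of the relations $\sigma^k=1$ with $\sigma\in\Sigma_k$ while enlarging the quotient.
We do this by passing from a linear representation with finite image to an affine representation with infinite image.
Bou-Rabee and Hooper \cite{BH} used this technique to preserve the orders of the primitive elements of a free group.
The linear representation that we need comes from a construction of Malestein and Putman \cite{MP}.

Throughout this section, $S$, $p$, $Q$ and $k$ are as in Theorem \ref{thm:infinite}.

\subsection{Homology classes of powers of elements of \texorpdfstring{$\Sigma_k$}{Sigma k}}

\begin{lemma}
\label{lem:nonzero}
Let $\theta:\Delta\to S$ be admissible, with kernel $K$. Let $\sigma\in\Sigma_k$, and let $d$ be the order of $\theta(\sigma)$.
Then $\sigma^d\in K\smallsetminus\Phi_p(K)$.
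\end{lemma}

\begin{proof}
We first show that
\begin{equation}
\label{eq:pullback}
\phi^{-1}\big(\Phi_p(K)\big)=\Phi_p\big(\phi^{-1}(K)\big)\quad\text{for all $\phi\in W_k$.}
\end{equation}
By Proposition \ref{prop:admissible}, the subgroup $K'=\phi^{-1}(K)$ is again the kernel of an admissible homomorphism.
So by induction it suffices to prove \eqref{eq:pullback} for all admissible $\theta$ when $\phi$ is a generator of $W_k$.
It clearly holds for the automorphisms $\delta$ and $\pi$.

Let $\phi=\eta_e$ with $e$ coprime to $k$. Since $\phi(K')\subset K$, we have $\Phi_p(K')\subset\phi^{-1}(\Phi_p(K))$.
The order of $bc$ modulo $K$ divides $m(S)$, and its order modulo $\Phi_p(K)$ divides $m(S)p$. Both orders are coprime to $e$, so Lemma \ref{lem:same image} gives
$$[\Delta:K']=[\Delta:K]\quad\text{and}\quad\big[\Delta:\phi^{-1}(\Phi_p(K))\big]=[\Delta:\Phi_p(K)].$$
By the first equality and Lemma \ref{lem:cover}, the free groups $K$ and $K'$ have the same rank. Hence $[\Delta:\Phi_p(K')]=[\Delta:\Phi_p(K)]$.
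The two sides of \eqref{eq:pullback} are thus nested subgroups of the same finite index, so they are equal.

Now write $\sigma=\phi(bc)$ with $\phi\in W_k$. The map $K'=\phi^{-1}(K)$ has odd valency $d$, so $\Phi_p(K')$ has valency $dp$ by Lemma \ref{lem:cover}.
Thus $(bc)^d\notin\Phi_p(K')$, and \eqref{eq:pullback} shows that $\sigma^d\notin\Phi_p(K)$.
\end{proof}

\subsection{A representation without fixed vectors}

The following lemma is a version of the main construction of \cite{MP}. We include a proof because we need the bound on the exponent.

\begin{lemma}
\label{lem:MP}
Let $K$ be a free group of rank $n\leq Q$. There is a non-zero finite dimensional complex representation $U$ of $K$ with finite image such that:
\begin{enumerate}
\item For every $g\in K$, the element $g^{pQ}$ acts trivially.
\item For every $g\in K\smallsetminus\Phi_p(K)$, the element $g^Q$ acts by a scalar different from $1$.
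\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the quotient of the free associative algebra $\F_p\langle X_1,\ldots,X_n\rangle$ by the ideal spanned by the words of length greater than $Q$.
Let $A_+$ be the span of the non-empty words, and let $A_Q$ be the span of the words of length $Q$.
Then $P=1+A_+$ is a finite group, and $Z=1+A_Q$ is a central subgroup isomorphic to the additive group of $A_Q$.
Suppose $y\in A_+$ has linear part $\ell=\sum\alpha_iX_i$. Since $Q$ is a power of $p$,
\begin{equation}
\label{eq:power}
(1+y)^Q=1+y^Q=1+\ell^Q\in Z.
\end{equation}
In particular, the exponent of $P$ divides $pQ$.

Restricting the norm map $\F_{p^Q}\to\F_p$ to an $n$-dimensional $\F_p$-subspace gives a homogeneous polynomial $\nu(\alpha_1,\ldots,\alpha_n)$ of degree $Q$ over $\F_p$ whose only zero in $\F_p^n$ is the origin.
Define a linear map $\lambda:A_Q\to\F_p$ as follows.
If $i_1\leq\cdots\leq i_Q$, let $\lambda(X_{i_1}\cdots X_{i_Q})$ be the coefficient of $\alpha_{i_1}\cdots\alpha_{i_Q}$ in $\nu$. Let $\lambda$ vanish on all other words. Then
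$$\lambda(\ell^Q)=\nu(\alpha_1,\ldots,\alpha_n).$$
Let $U$ be the representation of $P$ induced from the character $1+z\mapsto\exp(2\pi i\lambda(z)/p)$ of $Z$.
As $Z$ is central, it acts on all of $U$ by this character.

Choose a basis $x_1,\ldots,x_n$ of $K$, and let $K$ act on $U$ through the homomorphism $x_i\mapsto 1+X_i$. Statement (1) follows from the bound on the exponent of $P$.
The linear part of the image of $g\in K$ records the class of $g$ in $K/\Phi_p(K)=\F_p^n$. So statement (2) follows from \eqref{eq:power} and the choice of $\nu$.
\end{proof}

\begin{prop}
\label{prop:rho}
There is a non-zero finite dimensional complex representation $\rho:\Delta\to\GL(E)$ with finite image such that:
\begin{enumerate}
\item For every $\sigma\in\Sigma_k$, we have $\rho(\sigma)^k=I$, and $\rho(\sigma)$ fixes no non-zero vector.
\item The fixed spaces of $V$ and $b$ satisfy $\dim E^V=\frac14\dim E$ and $\dim E^b=\frac12\dim E$.
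\end{enumerate}
\end{prop}

\begin{proof}
Let $K$ be the kernel of an admissible homomorphism $\theta:\Delta\to S$.
By Lemma \ref{lem:cover}, it is free of rank at most $1+|S|/4\leq Q$.
Let $U$ be as in Lemma \ref{lem:MP}, and let
$$E=\bigoplus_{hK\in\Delta/K}hU$$
be the induced representation of $\Delta$. Its image is finite.
The groups $V$ and $\langle b\rangle$ inject into $\Delta/K$, so they permute the summands freely. This gives (2).

Let $\sigma\in\Sigma_k$ and let $d$ be the order of $\theta(\sigma)$. Recall that $d$ divides $m(S)$.
The element $\sigma^d\in K$ preserves each summand $hU$, and it acts there as $h^{-1}\sigma^dh$ acts on $U$.
Since $dpQ$ divides $k$, Lemma \ref{lem:MP} (1) gives $\rho(\sigma)^k=I$.
The subgroup $\Phi_p(K)$ is normal in $\Delta$, so $h^{-1}\sigma^dh\notin\Phi_p(K)$ by Lemma \ref{lem:nonzero}.
By Lemma \ref{lem:MP} (2), the element $\sigma^{dQ}$ acts on every summand by a scalar different from $1$. So $\rho(\sigma)$ fixes no non-zero vector.
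\end{proof}

\subsection{An infinite quotient}

\begin{prop}
\label{prop:affine}
The group $\Delta$ has an infinite virtually abelian quotient $\Lambda$ in which $\sigma^k=1$ for all $\sigma\in\Sigma_k$.
\end{prop}

\begin{proof}
Let $\rho$ and $E$ be as in Proposition \ref{prop:rho}. By (2) of that proposition, there is a vector $w\in E$ outside $E^V+E^b$.
Define an affine action of $\Delta=V*\langle b\rangle$ on $E$ by letting $V$ act linearly through $\rho$, and letting $b$ act by the involution
$$x\mapsto w+\rho(b)(x-w).$$
The linear part of this action is $\rho$. Let $\Lambda$ be its image in the affine group of $E$.
Since $\rho$ has finite image, the translations in $\Lambda$ form an abelian subgroup of finite index.

If $\Lambda$ were finite, then it would fix the barycenter of an orbit.
This point would lie in both $E^V$ and $w+E^b$, contrary to the choice of $w$. So $\Lambda$ is infinite.

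An element $\sigma\in\Sigma_k$ acts by $x\mapsto\rho(\sigma)x+u$ for some $u\in E$.
As $I-\rho(\sigma)$ is invertible, this transformation has a fixed point.
It is therefore conjugate to $\rho(\sigma)$ by a translation, and its $k$th power is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
By Theorem \ref{thm:existence}, there is a super-symmetric map $N$ of valency $k$.
The group $\Lambda$ of Proposition \ref{prop:affine} is infinite, finitely generated and virtually abelian.
So for each $j\geq1$ it has a finite quotient $\Lambda_j$ of order at least $j$.
Consider the diagonal homomorphism
$$\theta_j:\Delta\to(\Delta/N)\times\Lambda_j.$$
Its kernel lies in $N$, so it is torsion-free, and it has index at least $j$.
By Propositions \ref{prop:criterion} and \ref{prop:affine}, we have $\theta_j(\sigma)^k=1$ for all $\sigma\in\Sigma_k$.
The first coordinate shows that $\theta_j(bc)$ has order exactly $k$.
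Proposition \ref{prop:symmetrize} now gives a super-symmetric map of valency $k$ whose automorphism group has order at least $j$.
Since $j$ is arbitrary, there are infinitely many such maps.
\end{proof}

\end{document}
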